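# Cache-Assisted Broadcast-Relay Networks of Arbitrary Size: Exact Delivery Times and an Additive Gap of One

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station serves $K$ users with the help of $M$ full-duplex relays. Each relay caches a fraction $\mu$ of every file and requests a file of its own. Kakar, Alameer, Chaaban, Sezgin and Paulraj found the optimal normalized delivery time (NDT) of this network for $K+M\le4$, and approximated it within a factor $8/3$ when $\mu$ is roughly $1/2$ or more. We give a closed-form lower bound and show that, for all $K$, $M$ and $\mu$, the optimal NDT exceeds it by at most $1$, hence by a factor of at most $2$. The bound is exact for all $\mu$ if $M=1$ or $M\ge2K+1$, and for all $K$ and $M$ if $\mu\le1/(M+1)$. For every fixed $M$ and $\mu$, it is exact once $K$ passes an explicit threshold. The converse allows arbitrary coding within each file. The schemes use interference alignment over time-varying channels, and two of them are obtained by transposing a successive decoder for the reciprocal network.

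## I. Introduction

Caches at the edge of a wireless network shorten delivery in two ways. A receiver can use its cache to remove interference, and transmitters with common content can cooperate. A relay that requests content while serving others uses one cache for both purposes. Kakar et al. [1] modeled this situation by a donor eNB (DeNB), $M$ relay nodes (RNs) and $K$ user equipments (UEs). They asked for the minimum NDT $\delta^\star(\mu)$ as a function of the fractional cache size $\mu$.

Receiver caching was introduced by Maddah-Ali and Niesen (MAN) [2]. Their scheme is optimal among uncoded placements when there are at least as many files as receivers [3], [4]. For unrestricted placements, Yu, Maddah-Ali and Avestimehr [5] determined the rate within a factor $2.00884$.

Transmitter caching was studied in [6] through zero-forcing and alignment, and the NDT was introduced in [7]. Networks with separate caches at transmitters and receivers are understood within constant factors [8], [9].

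For the relay network, [1] gives a general lower bound, a one-shot scheme, and the optimal tradeoff for $K+M\le4$. Its one-shot scheme is shown to be optimal in a region where $\delta^\star=1$, and within a factor $8/3$ for $\mu\ge\lceil(M-1)/2\rceil/M$. For small caches, the gap bounds in [1] grow linearly with the size of the network. A companion paper [10] treats imperfect channel knowledge with uncoded placement. We know of no later improvement for the model of [1].

Our contributions are as follows.

- We prove a lower bound that charges the full MAN load to the DeNB, for arbitrary coding within files (Section IV).
- We construct a scheme in which pairs of RNs align the MAN multicast signals at any number of UEs (Section V).
- We construct two schemes in the reciprocal network. One of them uses all $M+1$ spatial dimensions although the RNs know only parts of the files (Section VI).
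- These results determine $\delta^\star$ within an additive gap of $1$ for all parameters, and exactly in five regimes. In particular, they settle $M=1$ for every $K$, which [1] did for $K\le3$.

Several tools come from earlier work. The sliding-window argument of Lemma 3 is due to [5]. The monomial signal spaces are those of Cadambe and Jafar [11], with multi-antenna versions in [12]. Changes of channel coordinates and algebraic independence were used for cooperative transmission in [13]. Uplink-downlink duality for alignment with successive decoding appears in [14]. Matching quantized channel states is the idea of ergodic alignment [15].

**Notation:** We write $[i:j]=\{i,\dots,j\}$, $[j]=[1:j]$ and $x^+=\max\{x,0\}$. Logarithms are binary, and $\top$ denotes the transpose.

## II. System Model and Latency Metric

We use the model of [1]. The DeNB holds $N\ge K+M$ independent files $W_1,\dots,W_N$, each consisting of $L$ uniform bits.

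*a) Placement phase.* RN$_m$ stores $S_m=(S_{m,1},\dots,S_{m,N})$, where $S_{m,n}$ is a function of $W_n$ with at most $2^{\mu L}$ values. Thus coding within a file is allowed and coding across files is not. The placement does not depend on the demand or the channel.

*b) Delivery phase.* UE$_k$ requests $W_{d_k}$ and RN$_m$ requests $W_{d_{K+m}}$. In each of $T$ slots, they receive

$$y_{u,k}=g_kx_s+\sum_{m=1}^Mh_{km}x_{r,m}+z_{u,k},\qquad y_{r,m}=f_mx_s+z_{r,m}.$$

The noises are i.i.d. $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d. over links and slots, with a density and a finite second moment. All nodes know the demand $\mathbf d$ and the channel up to the present slot.

In addition to this knowledge, the input $x_s$ depends on the files, and $x_{r,m}$ depends on $S_m$ and the past outputs of RN$_m$. Every transmitter has average power at most $P$. A UE decodes from its output, and an RN from its output and its cache. We take the block length $T$ to be fixed in advance.

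**Definition 1 (NDT).** A feasible policy gives, for each $P$, a sequence of codes whose worst-case error probability vanishes as $L\to\infty$. Its NDT is

$$\limsup_{P\to\infty}\ \limsup_{L\to\infty}\ \frac{T\log P}{L}.$$

The infimum over feasible policies is $\delta^\star(\mu)$.

By memory sharing, $\delta^\star$ is convex in $\mu$ [1].

## III. Main Results

Let $\rho=\rho(\mu)$ be the MAN load, that is, the piecewise linear function with $\rho(t/M)=(M-t)/(t+1)$ for $t\in[0:M]$. It is decreasing and convex, so it is the maximum of its segments:

$$\rho(\mu)=\max_{n\in[M]}\left\{\frac{2M-n+1}{n+1}-\frac{M(M+1)}{n(n+1)}\,\mu\right\}.\tag{1}$$

Put

$$b_0=\min\{\mu,1/M\},\qquad a=1-Mb_0=(1-M\mu)^+,\qquad q=\lfloor M/2\rfloor .$$

For $\mu>0$, write $M\mu=t-1+\theta$ with $t\in[M]$ and $\theta\in(0,1]$.

**Theorem 1 (Lower bound on NDT).** For all $K$, $M$ and $\mu$,

$$\delta^\star(\mu)\ \ge\ \delta_{\rm LB}(\mu):=\max\left\{1+(K+M-1)a,\ \ \rho+Ka,\ \ \frac{K+\rho}{M+1}\right\}.$$

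*Proof.* Theorem 1 of [1] states that $\delta^\star\ge1$ and that

$$s\,\delta^\star\ge K+\ell-\mu\left[\bar s\Big(K-s+\frac{\bar s-1}{2}\Big)+\frac{\ell(\ell+1)}2\right]\tag{2}$$

for $s\in[\min\{M+1,K\}]$, $\bar s=M+1-s$ and $\ell\in[\bar s:M]$. Taking $s=1$ and $\ell=M$ gives the first term. The other two terms are proved in Section IV. ∎

**Theorem 2 (Achievable NDT).** Each of the following is an upper bound on $\delta^\star(\mu)$.

(A) $\displaystyle \max\big\{\rho+Ka,\ \ 1+(K-1)\max\{a,b_0\}+\lambda\big\}$, where $\lambda=\max\{Ma,\ \rho/(q+1)\}$.

(B) $\displaystyle \max\big\{\rho+K-M(K-1)b,\ \ (K+M-2)b\big\}$, for any $b\in[0,b_0]$.

(C) $\displaystyle \frac{K+\rho}{M+1}$, provided that $\mu>0$, $K>M$ and

$$(M+1-t)(K+\rho)\le\theta\,(M+1)(K-M).\tag{3}$$

Part (A) is proved in Section V, and parts (B) and (C) in Section VI. We also use the first phase of the one-shot scheme of [1], in the following form. Its proof is in Section V-C.

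**Lemma 1 (One-shot NDT).** If $\mu\ge1/M$ and $\psi=\min\{K,\lfloor M\mu\rfloor\}$, then $\delta^\star(\mu)\le\max\{\rho,K/\psi\}$.

**Theorem 3 (Constant gap).** For all $K$, $M$ and $\mu$,

$$\delta_{\rm LB}(\mu)\le\delta^\star(\mu)\le\delta_{\rm LB}(\mu)+\min\{1,M\mu\}\le2\,\delta_{\rm LB}(\mu).$$

*Proof.* Let $F_1(b)$ and $F_2(b)$ be the two terms in (B). If $F_1(b_0)\ge F_2(b_0)$, then

$$\delta^\star\le F_1(b_0)=\rho+Ka+Mb_0.\tag{4}$$

Otherwise, since $F_1(0)>F_2(0)$, the two terms agree at some $b<b_0$. Then

$$\delta^\star\le\frac{F_1(b)+MF_2(b)}{M+1}=\frac{K+\rho}{M+1}+\frac{M-1}{M+1}\,Mb.\tag{5}$$

Both bounds are at most $\delta_{\rm LB}+Mb_0$. Finally, $Mb_0=\min\{1,M\mu\}$ and $\delta_{\rm LB}\ge1$. ∎

**Theorem 4 (Optimal NDT tradeoff).** We have $\delta^\star=\delta_{\rm LB}$ in each of the following cases.

(a) *One relay.* If $M=1$, then for all $K$ and $\mu$,
$$\delta^\star(\mu)=\max\Big\{K+1-K\mu,\ \frac{K+1-\mu}2\Big\}.$$

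(b) *Small caches.* If $\mu\le1/(M+1)$, then for all $K$ and $M$,
$$\delta^\star(\mu)=(K+M)(1-M\mu)+M\mu\max\Big\{1,\frac{M-1}2\Big\}.$$

(c) *Many relays.* If $M\ge2K+1$ or $M\mu\ge K$, then
$$\delta^\star(\mu)=\max\{1,\ \rho+Ka\}.$$

(d) *Broadcast-limited regime.* If $\mu_0\ge1/M$ and $K+M-1\le\frac q{q+1}M\rho(\mu_0)$, then
$$\delta^\star(\mu)=\rho+Ka\qquad\text{for all }\mu\le\mu_0.$$

(e) *Many users.* If $K>M$ and (3) holds at $\mu_0>0$, then
$$\delta^\star(\mu)=\frac{K+\rho}{M+1}\qquad\text{for all }\mu\ge\mu_0.$$

*Proof.* Each stated value is at most $\delta_{\rm LB}$, so it suffices to achieve it.

(a) Here $\rho=a=1-\mu$. The right side of (4) is $1+Ka=K+1-K\mu$, and that of (5) is $(K+1-\mu)/2$.

(b) Here $b_0=\mu\le a$. Since $q\ge(M-1)/2$,

$$\rho=Ma+\tfrac12M(M-1)\mu\le(q+1)Ma.$$

Hence $\lambda=Ma$, and (A) equals $\max\{\rho+Ka,\ 1+(K+M-1)a\}$. This is the stated value.

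(c) For $M\mu\ge K$, apply Lemma 1. Now let $M\ge2K+1$. For $i\in[K]$,

$$i\,\rho(i/M)-\frac{M-1}2=\frac{(i-1)(M-2i-1)}{2(i+1)}\ge0.$$

Thus $K/i\le\rho(i/M)$, and Lemma 1 achieves $\rho$ at $\mu=i/M$. Case (b) covers $\mu=0$. The function $\rho+Ka$ is linear between these points, so convexity covers $[0,K/M]$.

(d) For $1/M\le\mu\le\mu_0$, the second term of (A) is $(K+M-1)/M+\rho/(q+1)$, which is at most $\rho$. Convexity covers $[0,1/M]$.

(e) If (3) holds at $\mu_0$, it holds at every multiple of $1/M$ in $[\mu_0,1]$. Indeed, the left side does not increase, and $\theta$ becomes $1$. Apply (C) at these points and use convexity. ∎

**Corollary 1.** For fixed $M$ and $\mu$, we have $\delta^\star=\delta_{\rm LB}$ for all but finitely many $K$. If $\mu\ge i/M$ with $i\in[M]$, it suffices that $K\ge M(3M+1)/(2i)$.

*Proof.* At $\mu=i/M$, condition (3) reads $iK\ge M(M+1)+(M+1-i)\rho$. The last term is at most $M(M-1)/2$, which gives the second claim.

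For $0<\mu\le1/M$, condition (3) reads

$$(K-M)\mu\ge\frac{K+\rho}{M+1}.\tag{6}$$

This holds for large $K$ whenever $\mu>1/(M+1)$. Smaller caches are covered by Theorem 4(b). ∎

**Remark 1 (Sharpness of the threshold).** For $K>M$ and $\mu\le1/M$, taking $s=\ell=M$ in (2) gives $M\delta^\star\ge K+\rho-(K-M)\mu$. Hence, in this range, $\delta^\star=(K+\rho)/(M+1)$ holds if and only if (6) does.

**Remark 2 (Comparison with [1]).** The lower bound in case (a) is from [1], where its corner point $\big(\frac{K+1}{2K-1},\frac{K^2-1}{2K-1}\big)$ is achieved for $K=3$. In case (c), the scheme is essentially that of [1], and our contribution is the converse. For $(K,M,\mu)=(7,2,\frac12)$, case (e) gives $\delta^\star=5/2$, while the one-shot scheme of [1] gives $15/4$. For $M=10$ and $\mu=1/10$, case (d) gives $\delta^\star=9/2$ for all $K\le28$. The one-shot scheme attains this value only for $K\le4$.

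**Remark 3 (Two relays).** The bound $\delta_{\rm LB}$ is not always tight. Let $M=2$ and $K\ge7$. Scheme (B) with $b=\mu=\frac{K+2}{3K+1}$ and scheme (C) at $\mu=\frac{K+2}{3K-3}$ both meet the line $2\delta=K+2-(K+1)\mu$. This line is (2) with $s=\ell=2$, so it is optimal between the two points. Together with Theorem 4, this determines $\delta^\star$ outside the interval $\big(\frac13,\frac{K+2}{3K+1}\big)$.

## IV. Lower Bound (Converse) of the Minimum NDT

Fix a feasible policy with finite NDT. Let the UEs request a fixed collection $W_{\mathcal U}$ of $K$ distinct files. Let the RNs request $M$ other files $W_1,\dots,W_M$, in some order. We use only demands of this form.

All entropies are conditioned on the channel sequence, which is the same for every demand. The symbol $\Delta$ denotes any quantity bounded by $L\epsilon_L+cT$, where $\epsilon_L\to0$ as $L\to\infty$ and $c$ does not depend on $L$ or $P$. Thus $\Delta/L$ vanishes when $L\to\infty$ and then $P\to\infty$.

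Let $X_{\mathbf d}$ be the DeNB input sequence for demand $\mathbf d$, rounded to the nearest Gaussian integers. Let $X^{\rm all}_{\mathbf d}$ consist of all $M+1$ rounded input sequences.

**Lemma 2.** We have $H(X_{\mathbf d})\le T\log P+\Delta$ and $H(X^{\rm all}_{\mathbf d})\le(M+1)T\log P+\Delta$. Moreover, each of

$$H(W_{d_{K+m}}\mid X_{\mathbf d},S_m),\qquad H(W_{\mathcal U}\mid X_{\mathbf d},S_{[M]}),\qquad H(W_{\mathcal U}\mid X^{\rm all}_{\mathbf d})$$

is at most $\Delta$.

*Proof.* A Gaussian-integer variable with second moment $P'$ has entropy at most $\log(\pi e(P'+1))$. The first two bounds follow from this, the power constraint and concavity.

Let $E$ consist of the sequences $f_m(x_s-X_{\mathbf d})+z_{r,m}$ for all $m$ and $g_k(x_s-X_{\mathbf d})+z_{u,k}$ for all $k$. Rounding errors are bounded, and the noise is independent of the files. Hence, even given any function of the files, $E$ carries at most $h(E)-h(\text{noise})\le cT$ bits about the files.

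The pair $(X_{\mathbf d},E)$ determines every RN output. Together with $S_{[M]}$, it determines every RN input, and therefore every UE output. Fano's inequality gives the first two conditional bounds.

For the third, let $E$ instead be the UE outputs minus the noiseless outputs produced by $X^{\rm all}_{\mathbf d}$. The UE noise is independent of the files and of all inputs, so the same argument applies. ∎

The next lemma adapts the argument behind [5, Theorem 4]. There the lines in (1) are obtained for only some values of $n$, because a cache may mix files. With per-file caches, all of them hold.

**Lemma 3.** If $H(X_{\mathbf d}\mid W_{\mathcal U})\le R$ for all the demands above, then $R\ge\rho L-\Delta$.

*Proof.* Fix $n\in[M]$ and put $w=M-n$. For $i\in[n]$, choose a demand in which RN$_{i+l}$ requests $W_l$ for every $l\in[w]$. Let $X^{(i)}$ be the corresponding rounded DeNB input. Let $\mathcal C_0$ consist of all files except $W_1,\dots,W_w$, and put $\mathcal C_l=(\mathcal C_0,W_{[l]})$.

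If $j\le i$, the file requested by RN$_j$ in the $i$-th demand belongs to $\mathcal C_0$. Given $(W_{\mathcal U},S_j)$, this file has entropy at least $(1-\mu)L$. By Lemma 2,

$$R\ge H(X^{(i)}\mid W_{\mathcal U},S_j)\ge(1-\mu)L-\Delta+H(X^{(i)}\mid S_j,\mathcal C_0).$$

Therefore

$$H(X^{(i)}\mid S_j,\mathcal C_0)\le r:=R-(1-\mu)L+\Delta\qquad(j\le i).\tag{7}$$

Let $Y_j=(X^{(j)},\dots,X^{(n)})$, let $Y_{n+1}$ be constant, and define

$$\Phi_l=\sum_{j=1}^nH(Y_j,S_{j+l}\mid\mathcal C_l),\qquad l\in[0:w].$$

Per-file caching gives $H(S_j\mid\mathcal C_l)\le(w-l)\mu L$. With (7), this yields

$$\Phi_0\le\tfrac12n(n+1)\,r+nw\mu L.\tag{8}$$

For $l<w$,

$$\begin{aligned}
\Phi_l+H(S_{n+l+1}\mid\mathcal C_l)
&=\sum_{j=1}^nH(Y_j\mid\mathcal C_l)+\sum_{j=1}^{n+1}H(S_{j+l}\mid Y_j,\mathcal C_l)\\
&\ge\sum_{j=1}^nH(Y_j,S_{j+l+1}\mid\mathcal C_l)\\
&\ge nL+\Phi_{l+1}-\Delta .
\end{aligned}$$

The first inequality drops the term $j=1$ of the second sum and conditions each remaining term on $Y_{j-1}$ instead of $Y_j$. The second holds because RN$_{j+l+1}$ requests $W_{l+1}$ in the $j$-th demand, so Lemma 2 applies.

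Summing over $l\in[0:w-1]$ and using $\Phi_w\ge0$ gives

$$\Phi_0\ge nwL-\tfrac12w(w+1)\mu L-\Delta.$$

Combining this with (7) and (8), we obtain

$$\frac{R+\Delta}L\ge1-\mu+\frac{2nw(1-\mu)-w(w+1)\mu}{n(n+1)}=\frac{2M-n+1}{n+1}-\frac{M(M+1)}{n(n+1)}\mu .$$

Now maximize over $n$ and use (1). ∎

We can now finish the proof of Theorem 1. For every demand, Lemma 2 gives

$$(M+1)T\log P+\Delta\ge I(X^{\rm all}_{\mathbf d};W_{\mathcal U})+H(X^{\rm all}_{\mathbf d}\mid W_{\mathcal U})\ge KL-\Delta+H(X_{\mathbf d}\mid W_{\mathcal U}).$$

Lemma 3 then yields $(M+1)\delta^\star\ge K+\rho$.

Lemma 3 with $R=T\log P+\Delta$ yields $\delta^\star\ge\rho$. This is the second term of $\delta_{\rm LB}$ when $\mu\ge1/M$.

For $\mu\le1/M$, let RN$_m$ request $W_m$. Condition successively on $S_1,W_1,S_2,W_2,\dots$ and apply Lemma 2:

$$\begin{aligned}
H(X_{\mathbf d})&\ge\sum_{m=1}^MI(X_{\mathbf d};W_m\mid S_{[m]},W_{[m-1]})+I(X_{\mathbf d};W_{\mathcal U}\mid S_{[M]},W_{[M]})\\
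&\ge\sum_{m=1}^M(1-m\mu)L+K(1-M\mu)L-\Delta=(\rho+Ka)L-\Delta .
\end{aligned}$$

Hence $\delta^\star\ge\rho+Ka$, and Theorem 1 is proved.

## V. Alignment of the Multicast Signals

### A. RN Cache Placement

All schemes use the MAN placement [2]. A fraction $\theta$ of each file is split evenly into subfiles indexed by the $t$-subsets of $[M]$. The rest is split evenly among the $(t-1)$-subsets. An RN stores the subfiles whose index contains it. For $\mu=0$, nothing is stored.

Regard a file as $D$ complex symbols, and call $xD$ symbols an amount of *size* $x$. A *coded symbol* for a set $\mathcal S\subseteq[M]$ is a sum $\sum_{i\in\mathcal S}w_i$. Here $w_i$ is a symbol of the file requested by RN$_i$, taken from the subfile indexed by $\mathcal S\setminus\{i\}$.

The coded symbols have total size $\rho$, and an RN that learns all of them recovers its file. Those with $|\mathcal S|=1$ have total size $Ma$.

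By dividing each nonempty-indexed subfile evenly among the RNs that store it, we also assign to every RN a part of size $b_0$ of each file. These parts are disjoint, and the remainder has size $a$.

### B. Linear Schemes and Signal Spaces

In a *linear scheme* over $T$ slots, each transmitter sends linear combinations of the symbols it stores. For almost every channel, each receiver recovers its requested symbols linearly from its noiseless output and its cache. All coefficients are rational functions of the channel in the $T$ slots. They may depend on future slots, at no cost:

**Lemma 4.** A linear scheme with $D$ symbols per file and $T$ slots implies $\delta^\star\le T/D$.

The proof is in Appendix A.

To each slot we attach auxiliary variables, whose values we are free to choose. A rational function of the channel and auxiliary variables defines a vector in $\mathbb C^T$ by evaluation in the $T$ slots. Given algebraically independent functions $\gamma_1,\dots,\gamma_e$, called *generators*, and new auxiliary variables $\xi_1,\dots,\xi_c$, define

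$$V=\operatorname{span}\{\xi_i\gamma^{\alpha}:i\in[c],\ \alpha\in[0:\nu-1]^e\},\qquad V^+=\operatorname{span}\{\xi_i\gamma^{\alpha}:i\in[c],\ \alpha\in[0:\nu]^e\}.$$

Then $V\subseteq V^+$ and $\gamma_jV\subseteq V^+$. The case $e=0$ is allowed. Every space receives its own variables $\xi_i$. A *stream* in $V$ is an element of a prescribed subspace of $V$ whose coordinates carry the data.

For fixed $\nu$, the choice of $c$ gives $\dim V=xD+O(1)$ for any desired size $x$. Also $\dim V^+/\dim V=(1+1/\nu)^e$. Letting $D\to\infty$ and then $\nu\to\infty$, we may therefore count $V$ and $V^+$ as having the same size. Subfile lengths are rounded down, and the $O(1)$ leftover symbols are unicast by the DeNB.

**Lemma 5.** Suppose that $r$ antennas observe $\sum_\beta\sum_{k=1}^{\ell_\beta}\mathbf v_{\beta k}c_{\beta k}$. Here $c_{\beta k}\in V_\beta^+$ is unknown, and $\mathbf v_{\beta k}$ is a vector of $r$ rational functions not involving the $\xi$'s. For generic values of the variables, $T$ slots determine all $c_{\beta k}$ in either of the following cases.

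1. We have $r=1$. For each $\beta$, the functions $\mathbf v_{\beta k}$ are linearly independent over the field generated by the generators of $V_\beta$. Each $c_{\beta k}$ lies in a known subspace, and $T$ is at least the sum of the dimensions of these subspaces.
2. For each $\beta$, we have $\ell_\beta\ge r$, and the entries of the $\mathbf v_{\beta k}$ together with the generators of $V_\beta$ are algebraically independent. Moreover, $T\ge\sum_\beta\lceil\ell_\beta\dim V_\beta^+/r\rceil$.

The proof is in Appendix B. Each scheme relies on finitely many nonzero minors. We fix the auxiliary values so that these minors remain nonzero functions of the channel. They are then nonzero almost surely.

Put $\tilde h_{km}=h_{km}/g_k$. These $KM$ functions are algebraically independent. After scaling, UE$_k$ observes $x_s+\sum_m\tilde h_{km}x_{r,m}$ and every RN observes $x_s$.

### C. Proof of Lemma 1

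Every subfile is stored by at least $\psi$ RNs. In one slot, choose any $\psi$ UEs and let the DeNB send one coded symbol. Each term of this symbol is canceled at the chosen UEs by $\psi$ RNs that store it.

In the same slot, each chosen UE receives one requested symbol from $\psi$ RNs that store it. This symbol is zero-forced at the other $\psi-1$ chosen UEs. All the required $\psi\times\psi$ matrices are invertible almost surely. Choosing the UEs cyclically completes delivery in $\max\{\rho,K/\psi\}D+O(1)$ slots. ∎

### D. Proof of Theorem 2(A)

*Encoding of the UE files.* For UE$_k$, take a space $V_k$ of size $\max\{a,b_0\}$ with generators $\{\tilde h_{jm}:j\ne k,\ m\in[M]\}$. Each RN sends its part of the requested file as a stream of size $b_0$ in $V_k$. The DeNB sends the remainder as a stream of size $a$ in $V_k$. At every other UE, the sum of these signals lies in $V_k^+$.

*Encoding of the coded symbols.* Consider all matchings of $[M]$ that consist of $q$ pairs. Each matching receives a space $J$. These spaces have equal sizes, with total $\lambda$.

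For each pair $\pi$ of the matching, take a new auxiliary variable $\eta_\pi$, and put

$$\gamma_{km}=\eta_\pi+(1-\eta_\pi)\frac{\tilde h_{km}}{\tilde h_{1m}},\qquad m\in\pi,\ k\in[K].$$

Then $\gamma_{1m}=1$. The $\gamma_{km}$ with $k\ge2$ are the generators of $J$. Together with the $\eta_\pi$ they are algebraically independent, since the ratios $\tilde h_{km}/\tilde h_{1m}$ can be recovered from them.

Each $J$ carries one *direct* stream and one stream for each of its $q$ pairs. The direct stream is sent by the DeNB alone and may hold any coded symbols.

The stream of a pair $\pi=\{m,m'\}$ holds coded symbols with $\mathcal S\supseteq\pi$. In such a symbol, RN$_m$ knows every term except $w_m$, and RN$_{m'}$ knows $w_m$. The stream is therefore $u+u'$, where $u,u'\in J$ are known to RN$_m$ and RN$_{m'}$, respectively. The DeNB, RN$_m$ and RN$_{m'}$ send

$$\eta_\pi(u+u'),\qquad\frac{1-\eta_\pi}{\tilde h_{1m}}\,u,\qquad\frac{1-\eta_\pi}{\tilde h_{1m'}}\,u',$$

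respectively. UE$_k$ observes $\gamma_{km}u+\gamma_{km'}u'$, which lies in $J^+$.

All coded symbols fit into these streams. Since $\lambda\ge Ma$, the direct streams can take those with $|\mathcal S|=1$. Fill their remaining room with an equal fraction of the symbols of each other set $\mathcal S$. What is left has size at most $q\lambda$, because $(q+1)\lambda\ge\rho$. Divide the remaining symbols of each $\mathcal S$ evenly among the pairs in $\mathcal S$, and then among the matchings containing each pair. By symmetry, all pair streams receive the same load, so none overflows.

*Decoding at the RNs and the UEs.* The signal $x_s$ contains one stream of size $a$ in each $V_k$. It also contains the streams of each $J$, with coefficients $1$ and $\eta_\pi$. By Lemma 5(1), each RN recovers all of them if $T/D$ is at least $\rho+Ka$, up to the vanishing terms above.

UE$_k$ observes its own streams with coefficients $1,\tilde h_{k1},\dots,\tilde h_{kM}$. These are linearly independent over the field of generators of $V_k$. The interference consists of one element of each $V_j^+$ with $j\neq k$, and one element of each $J^+$. The total size is $1+(K-1)\max\{a,b_0\}+\lambda$. Lemmas 5(1) and 4 now give (A). ∎

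## VI. Schemes Derived from the Reciprocal Network

### A. Reciprocity

Let $H$ be the $K\times(M+1)$ matrix with $H_{k0}=g_k$ and $H_{km}=h_{km}$. Let $\tilde H$ be $H$ with row $k$ divided by $g_k$.

In the reciprocal network, user $k\in[K]$ transmits to antennas $0,\dots,M$ with gains $H_{ki}$. We add a user $0$, which is heard only at antenna $0$, with gain $1$. It represents the common observation $x_s$ of the RNs.

**Lemma 6.** Suppose that user $k\in[0:K]$ sends $U_k\mathbf s_k\in\mathbb C^T$. Suppose that each coordinate of $\mathbf s=(\mathbf s_0,\dots,\mathbf s_K)$ can be recovered linearly from a specified set of antennas. Then, in the original network, one can deliver a vector $\mathbf w_0$ to all RNs and a vector $\mathbf w_k$ to each UE$_k$, with the same lengths as $\mathbf s_0$ and $\mathbf s_k$. RN$_m$ needs to know only the coordinates whose specified set contains antenna $m$.

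*Proof.* Write the output of antenna $i$ as $A_i\mathbf s$. The hypothesis gives matrices $R_i$ with $\sum_iR_iA_i=I$, where a row of $R_i$ is zero unless antenna $i$ is specified for that coordinate.

Let transmitter $i$ send $\mathbf x_i=R_i^\top\mathbf w$, where transmitter $0$ is the DeNB. It uses only the permitted coordinates, and $\sum_iA_i^\top\mathbf x_i=\mathbf w$. Block $k\ge1$ of this identity says that $U_k^\top$ applied to the noiseless output of UE$_k$ equals $\mathbf w_k$. Block $0$ says that $U_0^\top\mathbf x_0=\mathbf w_0$. ∎

In both schemes below, $\mathbf w_0$ consists of the coded symbols. User $0$ sends a stream of size $\rho$ in a space without generators, and this stream is decoded at antenna $0$ alone. A *private stream* of a user lies in a space of its own, also without generators.

### B. Proof of Theorem 2(B)

*Encoding.* Each user $k\in[K]$ sends a private stream of size $1-Mb$. For each $m\in[M]$, take a space $C_m$ of size $b$ with generators $\{\tilde h_{ki}:k\in[K],\ i\in[M]\setminus\{m\}\}$. User $k$ also sends $c_{km}/g_k$, where $c_{km}$ is a stream in $C_m$.

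*Decoding.* Antenna $0$ observes the stream of user $0$, the private streams, and the sums $\sigma_m=\sum_kc_{km}\in C_m$. By Lemma 5(1), it recovers them all. Their total size is $\rho+K(1-Mb)+Mb$.

At antenna $m$, subtract the private streams and $\tilde h_{1m}\sigma_m$. What remains is

$$\sum_{k=2}^K(\tilde h_{km}-\tilde h_{1m})\,c_{km}$$

plus one element of $C_{m'}^+$ for each $m'\ne m$. The displayed coefficients do not involve the generators of $C_m$ and are linearly independent over them. Lemma 5(1) applies with total size $(K+M-2)b$.

Thus all $c_{km}$ are recovered from antennas $0$ and $m$. By Lemma 6, RN$_m$ needs only its own part of size $b\le b_0$ of each file. Lemma 4 gives (B). ∎

### C. Proof of Theorem 2(C)

Put

$$\delta=\frac{K+\rho}{M+1},\qquad n=M+1-t,\qquad b=\frac\delta{K-M}.$$

Condition (3) says that $nb\le\theta$.

*Rounds.* Delivery takes place in $\binom M{t-1}$ equal rounds, one for each set $\mathcal B\subset[M]$ of $t-1$ RNs. Split each subfile with a $t$-element index into $t$ equal pieces, one for each way of writing its index as $\mathcal B\cup\{m\}$. Round $\mathcal B$ delivers these pieces, the subfile indexed by $\mathcal B$, and an equal share of the coded symbols.

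Rescale sizes so that a round handles files of size $1$. The RNs in $\mathcal B$ then know the whole of each file. Each of the $n$ other RNs knows a separate part of size $\theta/n\ge b$.

*Stream sizes.* We choose nonnegative $p_0,p_1,b_1,b_2$ such that

$$b_1+b_2=b,\qquad p_0+p_1+nb=1,\qquad(K-1)p_1+n(M-1)b_1=(t-1)\delta.\tag{9}$$

For $t=1$, take $b_1=p_1=0$. For $t\ge2$, take $b_1=\min\{b,\frac{(t-1)\delta}{n(M-1)}\}$. The other sizes are then determined by (9), and only $p_0\ge0$ needs proof.

If $p_1=0$, it follows from $nb\le1$. Otherwise $b_1=b$, and (9) gives $(K-1)p_0=K-1-M\delta=\delta-\rho-1$. So we must show that $K-M\ge1+M\rho$.

Condition (3) reads $n(K+\rho)\le\theta(n+t)(K-M)$, which implies $nM\le\theta t(K-M)$. Also

$$\rho=\theta\,\frac{n-1}{t+1}+(1-\theta)\frac nt\le\frac{n-\theta}t.$$

Using $t\le M$ and $2-\theta\le1/\theta$, we obtain

$$1+M\rho\le\frac{M(n+1-\theta)}t\le\frac{(2-\theta)nM}t\le\frac{nM}{\theta t}\le K-M,$$

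as required.

*Encoding.* Each user $k\in[K]$ sends a private stream of size $p_0$. It also sends $u_k/g_k$, where $u_k$ is a stream in a common space $Q$ of size $p_1$ without generators.

For each $m\notin\mathcal B$, the users send two further *bundles* of $K$ streams. For the bundle of type 1, put $G=\tilde H$. For the bundle of type 2, put $G=H$. Delete column $m$ of $G$, and call the first $M$ rows $G_{\rm top}$ and the other rows $G_{\rm bot}$. Define

$$\Gamma=G_{\rm bot}G_{\rm top}^{-1},\qquad e_j=G_{jm}-\sum_{k=1}^M\Gamma_{jk}G_{km},$$

where the rows of $\Gamma$ and the $e_j$ are indexed by $j\in[M+1:K]$.

For type 2, the generators are all entries of $\Gamma$. For type 1, column $0$ of $G$ consists of ones, so every row of $\Gamma$ sums to $1$. The generators are then the $\Gamma_{jk}$ with $k\ge2$.

In either case, consider the generators, the $e_j$, and the nonconstant entries of the first $M$ rows of $G$. They determine $G$ rationally, and their number equals the number of nonconstant entries of $G$. Hence they are algebraically independent.

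A bundle of type $i$ uses a space $C$ of size $b_i$ with these generators. User $k$ takes a stream $c_k\in C$, and sends $c_k/g_k$ for type 1 or $c_k$ for type 2. Define

$$\bar c_k=c_k+\sum_{j>M}\Gamma_{jk}c_j\in C^+,\qquad k\in[M].$$

The contribution of the bundle at antenna $i$ is

$$\sum_{k=1}^MG_{ki}\bar c_k\quad(i\ne m),\qquad\qquad\sum_{k=1}^MG_{km}\bar c_k+\sum_{j>M}e_jc_j\quad(i=m).\tag{10}$$

Thus all antennas other than $m$ see only $M$ combinations of the $K$ streams.

*Decoding.* We show that $T/D\to\delta$ suffices, in three steps.

1. *Antenna $0$.* It observes the stream of user $0$, the private streams and the sum $\sum_ku_k$. From each type-1 bundle it observes $\sum_{k\le M}\bar c_k$. From each type-2 bundle it observes $\sum_{k\le M}g_k\bar c_k$, where $g_1,\dots,g_M$ are algebraically independent of the generators. By (9), the total size is
$$\rho+Kp_0+p_1+nb_1+nMb_2=\rho+K-(t-1)\delta-n(K-M)b=\delta .$$
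Lemma 5(1) recovers all these quantities, including every $\bar c_k$ of type 2.

2. *The antennas in $\mathcal B$, if $t\ge2$.* Subtract the known contributions. At antenna $i\in\mathcal B$, there remain the terms
$$\sum_{k=2}^K(\tilde h_{ki}-\tilde h_{1i})u_k\qquad\text{and}\qquad\sum_{k=2}^M(\tilde h_{ki}-\tilde h_{1i})\bar c_k,$$
with one term of the second kind for each type-1 bundle. In each term, the coefficients for all $i\in\mathcal B$ and the generators are algebraically independent. Each term has at least $t-1$ streams. By (9), the total size is $(t-1)\delta$. Lemma 5(2) with $r=t-1$ recovers them. Now all $u_k$ and all $\bar c_k$ are known.

3. *Each antenna $m\notin\mathcal B$.* Subtract the known contributions. By (10), only the terms $\sum_{j>M}e_jc_j$ of the two bundles belonging to $m$ remain. Their total size is $(K-M)b=\delta$. Lemma 5(1) recovers $c_j$ for $j>M$, and the $\bar c_k$ then give $c_k$ for $k\le M$.

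The stream of user $0$ is decoded from antenna $0$. The private streams and the $u_k$ are decoded from $\{0\}\cup\mathcal B$. The bundles of $m$ are decoded from $\{0\}\cup\mathcal B\cup\{m\}$.

By Lemma 6, an RN outside $\mathcal B$ needs only a separate part of size $b$ of each file, and it has one. No RN needs to know the coded symbols. Concatenating the rounds and applying Lemma 4 gives (C). ∎

## VII. Directions for Future Work

### A. The Remaining Parameters

We have not determined $\delta^\star$ exactly everywhere. For given $M\ge2$ and $\mu>1/(M+1)$, finitely many values of $K$ can fall between the regimes of Theorem 4. There our general guarantee is the gap of Theorem 3. Remark 3 and the case $K=M=2$ of [1] show that the answer can exceed $\delta_{\rm LB}$. A natural next case is the interval left open in Remark 3.

### B. Constant Channels and Coding across Files

Our alignment schemes need time-varying channels and, in general, long blocks. The schemes of [1] for $K+M\le4$ use short blocks and are stated for constant channels as well. We do not know whether all of Theorem 4 holds for constant channels. Our converse also relies on the per-file caching assumed in [1].

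## VIII. Conclusion

The NDT of the cache-assisted broadcast-relay network lies within $1$ of the maximum of three explicit terms, for all network sizes and cache sizes. It equals this maximum for one relay, for small caches, for sufficiently many relays, in a broadcast-limited regime, and for sufficiently many users. In the last regime, caching slightly more than a fraction $1/(M+1)$ of each file already lets the $M+1$ transmitters use all their spatial dimensions.

## Appendix A: Proof of Lemma 4

Fix a small $\epsilon>0$. Choose a compact set $\mathcal K$ of block channels, of probability at least $1-\epsilon$, on which the scheme works and its coefficients are bounded. Given $P$, cover the slots of the blocks in $\mathcal K$ by finitely many disjoint cells of diameter at most $P^{-1/2}$.

For large $n$, there is a list of $\lfloor(1-2\epsilon)n\rfloor$ *planned blocks* in $\mathcal K$ with at most $(1+\epsilon)nT\Pr(\mathcal A)$ slots in each cell $\mathcal A$. Indeed, by the law of large numbers, $n$ randomly drawn blocks contain such a list with high probability. The list is made part of the code.

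Transmission lasts $\lceil(1+2\epsilon)nT\rceil$ slots. When the present channel falls in a cell, the nodes send the signals prescribed for the first unused planned slot in that cell. If there is none, they stay silent. This rule is causal. With probability tending to $1$ as $n\to\infty$, every planned slot is used.

Take the symbols from a square grid with spacing $P^\epsilon$ and amplitude at most $c\sqrt P$. Choose $c$ so small that every input has magnitude at most $\sqrt P$. The grid has at least $c'P^{1-2\epsilon}$ points.

The actual and planned channels differ by at most $P^{-1/2}$. Hence each linear symbol estimate is in error by a bounded term plus Gaussian noise of bounded variance. The bounds are uniform in $P$ and in the data. For large $P$, the probability that the noise in a block is large enough to cause a wrong decision is below $\epsilon$. These noise events are independent over blocks.

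Cut each file into $D$ pieces, one for each symbol position. Encode each piece across the planned blocks with a code that corrects a fraction $2\epsilon$ of errors. A node that stores a piece can form its codeword. By the Gilbert–Varshamov bound, such codes have relative rate at least $1-5\epsilon$ when the alphabet is large.

The error probability vanishes as $n\to\infty$, and the NDT is at most $(1+O(\epsilon))T/D$. Let $\epsilon\to0$. ∎

## Appendix B: Proof of Lemma 5

*Case 1.* The functions $\mathbf v_{\beta k}\xi_i\gamma^\alpha$ are linearly independent over $\mathbb C$. They are linear in the $\xi$'s, so a relation would give a relation for a single $\xi_i$, contrary to the hypothesis.

For linearly independent functions $\phi_1,\dots,\phi_d$, the determinant $\det[\phi_i(\omega_j)]$ is a nonzero function of the points $\omega_1,\dots,\omega_d$. To see this, expand along the last point. The result is a combination of the $\phi_i(\omega_d)$ in which, by induction, the coefficient of $\phi_d$ is nonzero. This proves Case 1.

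*Case 2.* Put $d_\beta=\dim V_\beta^+$. Assign $T_\beta=\lceil\ell_\beta d_\beta/r\rceil$ slots to $\beta$, and in these slots set the $\xi$'s of all other spaces to zero. The observation matrix becomes block diagonal, so it suffices to treat one $\beta$.

The entries of that block are polynomials in algebraically independent functions. We may therefore treat these functions as free variables and exhibit one choice with full column rank.

Since $\ell_\beta\ge r$, we have $T_\beta\ge d_\beta$. Go cyclically through the $T_\beta$ slots, giving each stream in turn the next $d_\beta$ slots. Each stream gets $d_\beta$ distinct slots, and each slot serves at most $r$ streams.

In each slot, set the vectors $\mathbf v_{\beta k}$ of the streams it serves to distinct unit vectors, and set the others to zero. Every stream is now observed alone at $d_\beta$ points. By Case 1, it is determined for generic values of the generators and the $\xi$'s. ∎
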